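# Stratifying the completed representation categories of finite group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Iyengar, Krause and Pevtsova classified the thick tensor ideals of local dualisable modules for a finite group over a field. We extend their theorem to every finite flat group scheme over every noetherian ring, and to completion along every ideal of every localisation of the cohomology ring. We also strengthen the conclusion to a classification of localising tensor ideals. Over a field we treat arbitrary closed subsets of the projective support variety, where the answer is given by closed formal subschemes.

## 1. Introduction

Ideals, primes and multiplicative sets of graded rings are homogeneous, and completions are taken degreewise. An *ideal* of a tensor triangulated category is a tensor ideal, and $(-)^{d}$ denotes the dualisable objects. We use the even part $H^{\rm ev}$ of a cohomology ring $H^*$. It has the same spectrum as $H^*$, also after localisation and completion.

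### Previously known results

Let $G$ be a finite group, $k$ a field and $\mathfrak p\in\operatorname{Proj}H^*(G,k)$. The main theorem of [BIKP25] says that the thick ideals of $(\Gamma_{\mathfrak p}\operatorname{StMod}kG)^d$ correspond to the specialisation closed subsets of $\operatorname{Spec}H^*(G,k)^\wedge_{\mathfrak p}$. The proof uses the local regularity theorem of [BIKP24], the BGG correspondence, and Quillen's stratification by elementary abelian subgroups.

The closest other results known to me are these.

* Before completion, localising ideals were classified for finite group schemes over fields in [BIKP18], and over noetherian rings in [BBIKP].
* For the trivial group over a noetherian ring, the dualisable complete objects are the perfect complexes over the completed ring [BS1]. So [Nee] applies.
* Balmer and Sanders [BS2] study such completions of tensor triangulated categories in general. The part of the new spectrum lying over the centre of completion is known; see [BS2] and Heard–Nielsen [HN]. In the setting of [BIKP25], that part is the closed point alone.
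* Maillard and Šťovíček [MŠ] proved finiteness and generation theorems for completions along arbitrary ideals (Theorem 3.2 below). These do not classify ideals.

### New results

Let $G$ be a finite flat group scheme over a commutative noetherian ring $A$. A *lattice* is a $G$-module that is finitely generated and projective over $A$. Let $\operatorname{Rep}(G,A)$ be the Ind-completion of the bounded derived category of lattices. For a field $k$ this is $\mathbf K(\operatorname{Inj}kG)$.

**Theorem A.** *Let $S\subseteq H^{\rm ev}(G,A)$ be a multiplicative set, and put $R=S^{-1}H^{\rm ev}(G,A)$ and $T=S^{-1}\operatorname{Rep}(G,A)$. Let $\mathfrak a\subseteq R$ be any ideal, $\hat R$ the $\mathfrak a$-adic completion, and $\mathcal C=(\Gamma_{V(\mathfrak a)}T)^d$. Then cohomological support gives bijections*

1. *between thick ideals of $\mathcal C$ and specialisation closed subsets of $\operatorname{Spec}\hat R$;*
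2. *between localising ideals of $\operatorname{Ind}\mathcal C$ and arbitrary subsets of $\operatorname{Spec}\hat R$.*

*In particular, the Balmer spectrum of $\mathcal C$ is $\operatorname{Spec}\hat R$.*

The theorem of [BIKP25] is part (1) when $A$ is a field, $G$ is constant, $S$ is the complement of $\mathfrak p$, and $\mathfrak a=\mathfrak pR$. To my knowledge, (1) is new already for finite group schemes over a field, and (2) is new already for finite groups. No regularity of $A$ is assumed.

The second theorem is global. Let $\mathfrak X$ be a noetherian formal scheme. For coherent ideals write $V(\mathcal I)\le V(\mathcal J)$ if $\mathcal J^m\subseteq\mathcal I$ for some $m$. Let $\mathcal Z(\mathfrak X)$ be the resulting lattice of closed formal subschemes up to nilpotent thickening. Let $\operatorname{Irr}(\mathfrak X)$ be the set of its nonempty elements that are not unions of two smaller ones. Its closed subsets are the sets $\{Z'\mid Z'\le Z\}$ for $Z\in\mathcal Z(\mathfrak X)$.

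**Theorem B.** *Let $G$ be a finite group scheme over a field $k$. Let $Y$ be any closed subset of $X=\operatorname{Proj}H^{\rm ev}(G,k)$, and $\mathfrak X$ the formal completion of $X$ along $Y$. Then the thick ideals of $(\Gamma_Y\operatorname{StMod}kG)^d$ correspond bijectively to the specialisation closed subsets of $\operatorname{Irr}(\mathfrak X)$, and this space is the Balmer spectrum.*

For $Y=X$ this is the usual classification for $\operatorname{stmod}kG$. For a closed point $y$ the spectrum is $\operatorname{Spec}\hat{\mathcal O}_{X,y}$.

The method also gives a general permanence theorem. The terminology is explained in Section 2.

**Theorem C.** *Let $(T,R)$ be a noetherian pair that is linear over a noetherian ring $A$, with $R$ a localisation of a finitely generated $A$-algebra. Let* (P) *be either of the properties "support classifies localising ideals" and "support classifies thick ideals of compact objects".*

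*Suppose $(T\otimes_AA',R\otimes_AA')$ has* (P) *for every flat noetherian $A$-algebra $A'$. If $A$ is a field, it suffices to assume this for field extensions. Then, for every ideal $\mathfrak a\subseteq R$, the category $\operatorname{Ind}\operatorname{thick}(\Gamma_{V(\mathfrak a)}T^c)$ has* (P) *over $\hat R$. If $T^c$ has a strong generator, this category is $\operatorname{Ind}\big((\Gamma_{V(\mathfrak a)}T)^d\big)$.*

I do not know whether it is enough to assume (P) for $T$ alone.

### The method

A prime of $\hat R$ need not be extended from $R$. We show that after a flat extension of coefficients it lies under a prime that *is* extended from the uncompleted ring, and at which completion changes nothing. We then descend minimality from that one prime. Enlarging coefficients to simplify a prime is an idea taken from the generic point technique of [BIKP18]. We do not use [BIKP25], so we obtain an independent proof of its main theorem.

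## 2. Descent of minimality

We work with categories $T=\operatorname{Ind}(T^c)$, where $T^c$ is a small, idempotent complete, stably symmetric monoidal $\infty$-category in which every object is dualisable. Put $H(X)=\operatorname{Hom}^*(\mathbf 1,X)$.

A *geometric functor* $F$ is a symmetric monoidal functor preserving colimits. Its right adjoint $F_*$ preserves colimits, has a right adjoint $F^!$, and satisfies $F_*(FX\otimes Y)\cong X\otimes F_*Y$ [BDS].

A *noetherian pair* $(T,R)$ consists of such a category, a commutative, evenly graded noetherian ring $R$, and a ring map $R\to H(\mathbf 1)$ making $H(x)$ finitely generated for every $x\in T^c$. A *morphism* $(T,R)\to(T',R')$ is a geometric functor $F$ with a compatible ring map $R\to R'$. It is *flat* if $R\to R'$ is flat and
$$R'\otimes_RH(x)\xrightarrow{\ \sim\ }H(Fx)\qquad\text{for all }x\in T^c.$$
The pair is *$A$-linear* if it is given a morphism from $(\mathbf D(A),A)$.

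We recall the support theory of [BIK08, BIK11]. For $\mathfrak b=(b_1,\dots,b_n)\subseteq R$ put
$$X/\!\!/\mathfrak b=X\otimes\bigotimes_i\operatorname{cone}(b_i),\qquad \Gamma_{V(\mathfrak b)}X=X\otimes\bigotimes_i\operatorname{fib}(\mathbf 1\to\mathbf 1[1/b_i]).$$
A power of $\mathfrak b$ annihilates $X/\!\!/\mathfrak b$, and the objects $x/\!\!/\mathfrak b$ with $x\in T^c$ are compact generators of $\Gamma_{V(\mathfrak b)}T$. Put $\Gamma_{\mathfrak q}X=\Gamma_{V(\mathfrak q)}X_{\mathfrak q}$ and $\operatorname{supp}X=\{\mathfrak q\mid\Gamma_{\mathfrak q}X\neq0\}$. For compact $x$, this is the closed support of the module $\operatorname{End}^*(x)$.

Write $\operatorname{Loc}^\otimes$ for the generated localising ideal. The local-global principle [BIK11, Theorem 7.2] says that $X\in\operatorname{Loc}^\otimes(\Gamma_{\mathfrak q}X\mid\mathfrak q\in\operatorname{Spec}R)$.

Call $T$ *minimal at $\mathfrak q$* if every nonzero object of $\Gamma_{\mathfrak q}T$ generates it as a localising ideal. Call $T$ *c-minimal at $\mathfrak q$* if this holds for the nonzero compact objects of $\Gamma_{\mathfrak q}T$.

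**Lemma 2.1.** (a) *$T$ is minimal at all primes if and only if support gives a bijection between localising ideals and subsets of $\operatorname{supp}\mathbf 1$.*

(b) *$T$ is c-minimal at all primes if and only if support gives a bijection between thick ideals of $T^c$ and specialisation closed subsets of $\operatorname{supp}\mathbf 1$.*

These bijections are the two properties (P) in Theorem C.

*Proof.* Part (a) is the standard consequence of the local-global principle [BIK11].

For (b), assume c-minimality. Let $\mathcal I$ be a thick ideal and $y$ a compact object with $\operatorname{supp}y\subseteq\operatorname{supp}\mathcal I$. For each $\mathfrak q\in\operatorname{supp}y$, some $x\in\mathcal I$ has $(x/\!\!/\mathfrak q)_{\mathfrak q}\neq0$, and this object generates $\Gamma_{\mathfrak q}T$. Hence $y\in\operatorname{Loc}^\otimes(\mathcal I)\cap T^c=\mathcal I$. This gives injectivity, and Koszul objects give surjectivity.

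Conversely, let $X\ne0$ be compact in $\Gamma_{\mathfrak q}T$. By the Neeman–Thomason localisation theorem, $X\oplus\Sigma X\cong x_{\mathfrak q}$ for some $x\in T^c$. Then $V(\mathfrak q)\subseteq\operatorname{supp}x$, so $\mathbf 1/\!\!/\mathfrak q$ is in the thick ideal generated by $x$. Now localise at $\mathfrak q$. ∎

The next lemma is the usual projection formula argument; compare [BCHV].

**Lemma 2.2.** *Let $F\colon(T,R)\to(T',R')$ be a morphism, and let $\mathfrak q'$ lie over $\mathfrak q$. Suppose that*
$$\Gamma_{\mathfrak q}\mathbf 1\in\operatorname{Loc}^\otimes(F_*Y\mid Y\in\Gamma_{\mathfrak q'}T').\tag{$*$}$$
*If $T'$ is minimal, or c-minimal, at $\mathfrak q'$, then $T$ has the same property at $\mathfrak q$.*

*Proof.* Let $0\ne X\in\Gamma_{\mathfrak q}T$ and put $X'=(FX/\!\!/\mathfrak q')_{\mathfrak q'}$. If $X$ is compact in $\Gamma_{\mathfrak q}T$, then $X'$ is compact in $\Gamma_{\mathfrak q'}T'$.

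If $X'=0$, then $X\otimes F_*Y\cong F_*(FX\otimes Y)=0$ for all $Y\in\Gamma_{\mathfrak q'}T'$, and $(*)$ forces $X=0$. So $X'\neq0$, and therefore $\Gamma_{\mathfrak q'}T'\subseteq\operatorname{Loc}^\otimes(FX)$. By the projection formula, $F_*$ maps $\operatorname{Loc}^\otimes(FX)$ into $\operatorname{Loc}^\otimes(X)$. Now $(*)$ gives $\Gamma_{\mathfrak q}\mathbf 1\in\operatorname{Loc}^\otimes(X)$. ∎

For a flat morphism, any one point of the fibre suffices.

**Proposition 2.3.** *If $F$ is flat, then $(*)$ holds for every $\mathfrak q'$ over $\mathfrak q$.*

*Proof.* After localising, $R$ and $R'$ are graded local with maximal ideals $\mathfrak q$ and $\mathfrak q'$. Let $\kappa=R/\mathfrak q$, a graded field. For an $R$-module $N$ of finite length put $D(N)=\operatorname{Hom}^*_R(R',N)$. We claim:

1. $\operatorname{Ext}^s_R(R',N)=0$ for $s>0$;
2. the local cohomology $H^s_{\mathfrak q'}(D(N))$ vanishes for $s>0$;
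3. evaluation at $1$ maps $H^0_{\mathfrak q'}(D(N))$ onto $N$.

First take $N=\kappa$. Flatness gives $\operatorname{Ext}^s_R(R',\kappa)=\operatorname{Ext}^s_\kappa(R'/\mathfrak qR',\kappa)$, which proves (1). The module $D(\kappa)$ is graded injective over the noetherian ring $R'/\mathfrak qR'$, which proves (2). A $\kappa$-linear retraction $R'/\mathfrak q'\to\kappa$ proves (3). The general case follows by induction on length, since (1) makes $D$ exact and (2) then makes $H^0_{\mathfrak q'}D$ exact.

Now put $z=\mathbf 1/\!\!/\mathfrak q$, $Z=z\otimes z^\vee$ and $N=H(Z)$. The module $N$ has finite length. Put $B=F_*\mathbf 1$. Then $H(B)=R'\otimes_RH(\mathbf 1)$ is flat over $H(\mathbf 1)$.

Let $E$ be the endomorphism ring spectrum of $\mathbf 1$. The counit $\operatorname{map}(\mathbf 1,B)\otimes_E\mathbf 1\to B$ is an equivalence. Indeed, applying $H(-\otimes x)$ for compact $x$ gives the isomorphism $R'\otimes_RH(x)\to H(Fx)$.

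The universal coefficient spectral sequence [EKMM, IV.4.1] therefore computes $\operatorname{Hom}^*(B,Z)$ from
$$\operatorname{Ext}^s_{H(\mathbf 1)}(R'\otimes_RH(\mathbf 1),N)=\operatorname{Ext}^s_R(R',N).$$
By (1) it collapses to an $R'$-linear isomorphism
$$H(F^!Z)=\operatorname{Hom}^*(B,Z)\cong D(N).$$
Under this isomorphism, the counit $F_*F^!Z\to Z$ induces evaluation at $1$.

Let $Y=\Gamma_{\mathfrak q'}F^!Z$. The formula defining $\Gamma_{V(\mathfrak q')}$ gives a finite spectral sequence $H^s_{\mathfrak q'}(D(N))\Rightarrow H(Y)$. By (2) and (3), the map $H(F_*Y)\to H(Z)$ is onto. So the coevaluation $\mathbf 1\to z\otimes z^\vee$ factors through $F_*Y$. By the triangle identity, $z$ is a retract of $F_*Y\otimes z$. Since $z$ generates $\Gamma_{\mathfrak q}T$ as a localising ideal, $(*)$ follows. ∎

## 3. Completion

Fix an ideal $\mathfrak a\subseteq R$, with degree zero part $\mathfrak a_0\subseteq R_0$. Recall that for a noetherian $\mathbb Z$-graded ring, the degree zero part is noetherian and the ring is a finitely generated algebra over it. Each component of a finitely generated module is finitely generated over the degree zero part.

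**Lemma 3.1.** *For a finitely generated $R$-module $M$, the $\mathfrak a$-adic completion is $M\otimes_{R_0}\hat R_0$, where $\hat R_0$ is the $\mathfrak a_0$-adic completion of $R_0$.*

*Proof.* Apply the facts just recalled to the Rees ring $\bigoplus_j\mathfrak a^ju^j$, with $u$ in degree zero. The ring $\bigoplus_j(\mathfrak a^j)_0u^j$ is noetherian, so it is generated over $R_0$ in $u$-degrees $1,\dots,c$ for some $c$. The coefficients of these generators lie in $\mathfrak a_0$. For fixed $n$, the module $\bigoplus_j(\mathfrak a^jM)_nu^j$ is generated in $u$-degrees at most some $e$. Thus
$$(\mathfrak a^{cj+e}M)_n\subseteq\mathfrak a_0^jM_n\subseteq(\mathfrak a^jM)_n,$$
so the two filtrations of $M_n$ have the same completion. ∎

It follows that $\hat R$ is noetherian and flat over $R$. Finitely generated $\hat R$-modules are $\mathfrak a$-adically complete, so Nakayama's lemma holds for $\mathfrak a$. An $R$-linear map from $\hat R$ to an $\mathfrak a$-adically separated module is determined by its restriction to $R$. We refer to this last fact as *continuity*.

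Let $(T,R)$ be a noetherian pair and write $\Gamma=\Gamma_{V(\mathfrak a)}$. The category $\Gamma T$ is symmetric monoidal with unit $\Gamma\mathbf 1$. Define
$$\tilde T=\operatorname{Ind}\operatorname{thick}(\Gamma c\mid c\in T^c)\ \subseteq\ \hat T=\operatorname{Ind}\big((\Gamma T)^d\big).$$
We write $\hat H=\operatorname{Hom}^*(\Gamma\mathbf 1,-)$ for the functor $H$ of these categories. A *strong generator* is an object from which every object is built by finite sums, shifts, retracts and a uniformly bounded number of cones.

**Theorem 3.2** (Maillard–Šťovíček [MŠ, first and fourth main theorems]).

(a) *The ring $\hat R$ acts on $(\Gamma T)^d$, and all graded Hom modules are finitely generated over it. For $c,c'\in T^c$ one has $\operatorname{Hom}^*(\Gamma c,\Gamma c')\cong\hat R\otimes_R\operatorname{Hom}^*(c,c')$.*

(b) *If $g$ is a strong generator of $T^c$, then $\Gamma g$ is a strong generator of $(\Gamma T)^d$. In particular, $\tilde T=\hat T$.*

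Thus $(\tilde T,\hat R)$ and $(\hat T,\hat R)$ are noetherian pairs. Given a morphism $F\colon(T,R)\to(T',R')$, we always complete the target along $\mathfrak aR'$. Then $F\Gamma\cong\Gamma F$, so $F$ induces morphisms of pairs $\tilde F$ and $\hat F$. Compatibility with $\hat R\to\hat R'$ holds by continuity.

**Lemma 3.3.** *If $F$ is flat, so are $\hat F$ and $\tilde F$.*

*Proof.* The ring $\hat R'$ is flat over $R$. Hence $\hat R'/\mathfrak a^j\hat R'$ is flat over $R/\mathfrak a^j=\hat R/\mathfrak a^j\hat R$ for all $j$. Finitely generated $\hat R'$-modules are $\mathfrak a$-adically separated. So $\hat R\to\hat R'$ is flat by the local criterion [Mat, Theorem 22.3], applied with homogeneous ideals.

For $x\in(\Gamma T)^d$ consider
$$\eta_x\colon M=\hat R'\otimes_{\hat R}\hat H(x)\longrightarrow M'=\hat H(Fx).$$
This is a map of homological functors with values in finitely generated $\hat R'$-modules. By Theorem 3.2(a), it is bijective for $x=\Gamma c$ with $c\in T^c$.

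For any dualisable $x$, the object $x/\!\!/\mathfrak a$ is the tensor product of a dualisable and a compact object of $\Gamma T$. It is therefore compact in $\Gamma T$, hence in $T$, and $\eta_{x/\!\!/\mathfrak a}$ is bijective. By induction on the generators of $\mathfrak a$, it suffices to show that if $a\in\mathfrak a$ and $\eta_{x/\!\!/a}$ is bijective, then so is $\eta_x$.

Let $K$ and $C$ be the kernel and cokernel of $\eta_x$, and write $M[a]$ for the kernel of $a$ on $M$. The snake lemma shows that

* $M/aM\to M'/aM'$ is injective;
* $M[a]\to M'[a]$ is surjective;
* $K[a]\cong C/aC$, up to a shift.

Let $v\in K$. By the first statement, $v=am$ for some $m\in M$. Then $\eta_x(m)\in M'[a]$. By the second statement, $\eta_x(m)=\eta_x(m_0)$ for some $m_0\in M[a]$. Hence $v=a(m-m_0)\in aK$. Nakayama's lemma gives $K=0$, and then the third statement gives $C=0$. ∎

**Lemma 3.4.** *Let $\mathfrak r$ be a prime of $R$ such that $R/\mathfrak r$ is $\mathfrak a$-adically complete. Then $\hat{\mathfrak r}=\mathfrak r\hat R$ is prime. If $T$ is minimal, or c-minimal, at $\mathfrak r$, then $\tilde T$ has the same property at $\hat{\mathfrak r}$.*

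*Proof.* We have $\hat R/\hat{\mathfrak r}=R/\mathfrak r$, so $\hat{\mathfrak r}$ is prime. By flatness, $M\cong\hat R\otimes_RM$ for every module $M$ annihilated by a power of $\mathfrak r$.

By Theorem 3.2(a), the geometric functor $T\to\tilde T$ is therefore fully faithful on the shifts of the objects $c/\!\!/\mathfrak r$ with $c\in T^c$. These are compact generators of $\Gamma_{V(\mathfrak r)}T$, and their images are compact generators of $\Gamma_{V(\hat{\mathfrak r})}\tilde T$. So the functor restricts to an equivalence between these two categories.

Every element outside $\hat{\mathfrak r}$ is congruent modulo $\hat{\mathfrak r}$ to an element of $R\setminus\mathfrak r$, and $\hat{\mathfrak r}$ acts nilpotently on each generator. Hence $\mathfrak r$-local objects correspond to $\hat{\mathfrak r}$-local objects. We obtain an equivalence $\Gamma_{\mathfrak r}T\simeq\Gamma_{\hat{\mathfrak r}}\tilde T$ preserving tensor products. Both kinds of minimality depend only on this tensor category. ∎

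## 4. Making a formal prime algebraic

**Proposition 4.1.** *Let $A$ be noetherian and $R$ a localisation of a finitely generated graded $A$-algebra. Let $\mathfrak a\subseteq R$ be an ideal and $\mathfrak q\in\operatorname{Spec}\hat R$. There are a flat noetherian $A$-algebra $A'$ and a prime $\mathfrak r$ of $R'=R\otimes_AA'$ such that:*

1. *$R'/\mathfrak r$ is $\mathfrak a$-adically complete;*
2. *the prime $\hat{\mathfrak r}=\mathfrak r\hat R'$ lies over $\mathfrak q$;*
3. *if $\mathfrak n$ is the preimage of $\mathfrak r$ in $A'$, then $W=A'/\mathfrak n$ is a complete discrete valuation ring.*

*If $A$ is a field, one can take $A'=W$.*

*Proof.* Let $\mathfrak q_0=\mathfrak q\cap\hat R_0$, and choose a maximal ideal $\mathfrak m\supseteq\mathfrak q_0$ of $\hat R_0$. It contains $\mathfrak a_0$, because $\hat R_0$ is $\mathfrak a_0$-adically complete.

There is a map $\gamma\colon\hat R_0\to W$ to a complete discrete valuation ring, with uniformiser $t$, such that
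$$\ker\gamma=\mathfrak q_0,\qquad\gamma(\mathfrak m)\subseteq tW.$$
If $\mathfrak q_0=\mathfrak m$, take $W=(\hat R_0/\mathfrak m)[[t]]$. Otherwise, complete a discrete valuation ring dominating the noetherian local domain $(\hat R_0/\mathfrak q_0)_{\mathfrak m}$ [EGA, 7.1.7].

Localise $A$ at the preimage of $tW$ and take a Cohen factorisation [AFH, Theorem 1.1]. This factors $A\to W$ as a flat map $A\to A'$, with $A'$ noetherian, followed by a surjection. If $A$ is a field, take $A'=W$ instead. The ring $R'$ is noetherian by the hypothesis on $R$.

Put
$$\bar R=R\otimes_{R_0}W=\hat R\otimes_{\hat R_0}W,$$
where the equality is Lemma 3.1. The natural map $\pi\colon R'\to\bar R$ is onto. The degree zero part of $\bar R$ is $W$, and that of $\mathfrak a\bar R$ lies in $tW$. By Lemma 3.1, $\bar R$ and all its quotients are $\mathfrak a$-adically complete. So $\pi$ extends to $\hat\pi\colon\hat R'\to\bar R$. By continuity, the composite $\hat R\to\hat R'\to\bar R$ is the canonical map.

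Let $L=W[1/t]$. The ring $(\hat R_{\mathfrak q}/\mathfrak q\hat R_{\mathfrak q})\otimes_{\hat R_0}L$ is nonzero, since it is a tensor product of nonzero algebras over the fraction field of $\hat R_0/\mathfrak q_0$. Pull back one of its homogeneous primes to a prime $\bar{\mathfrak r}$ of $\bar R$. Then $\bar{\mathfrak r}$ lies over $\mathfrak q\subset\hat R$ and over $0\subset W$.

The prime $\mathfrak r=\pi^{-1}(\bar{\mathfrak r})$ satisfies (1) and (3). By (1), $\hat R'/\mathfrak r\hat R'=R'/\mathfrak r=\bar R/\bar{\mathfrak r}$. Thus $\mathfrak r\hat R'=\hat\pi^{-1}(\bar{\mathfrak r})$, which gives (2). ∎

For example, let $R=k[u]$ in degree zero, $\mathfrak a=(u)$ and $\mathfrak q=0$. One can take $A'=k[[t]]$ and $\mathfrak r=(u-t)$.

**Proof of Theorem C.** Fix $\mathfrak q\in\operatorname{Spec}\hat R$, and choose $A'$ and $\mathfrak r$ by Proposition 4.1. Let $T'=T\otimes_AA'$, the category of modules over $A'\otimes\mathbf 1$ in $T$. Since $A'$ is a filtered colimit of finite free $A$-modules, $H(A'\otimes x)=A'\otimes_AH(x)$. Hence $(T',R')$ is a noetherian pair and $T\to T'$ is flat.

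By hypothesis and Lemma 2.1, $T'$ is minimal, respectively c-minimal, at $\mathfrak r$. If $A$ is a field, then $A'=W$ and $t\notin\mathfrak r$, so this only requires the hypothesis for the field $W[1/t]$.

By Lemma 3.4, $\tilde T'$ has the same property at $\hat{\mathfrak r}$. The morphism $\tilde T\to\tilde T'$ is flat by Lemma 3.3. By Proposition 2.3 and Lemma 2.2, the property descends to $\tilde T$ at $\mathfrak q$. Now apply Lemma 2.1. The last assertion of the theorem is Theorem 3.2(b). ∎

## 5. Proof of Theorem A

Theorem A concerns all dualisable objects, and over a singular ring $T^c$ need not have a strong generator. We get around this by passing from $A'$ to its quotient $W$.

Write $AG$ for the group algebra, and keep the letter $G$ after base change. We use the following known results.

* **(R1)** The compact objects of $\operatorname{Rep}(G,A)$ form the full subcategory of $\mathbf D(\operatorname{Mod}AG)$ of complexes that are perfect over $A$ [BBIKP, §2]. Extension of scalars gives geometric functors between these categories.
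* **(R2)** $H^*(G,A)$ is a finitely generated $A$-algebra, and $H^*(G,M)$ is a finitely generated module over it for every finitely generated $G$-module $M$ [vdK].
* **(R3)** $\operatorname{Rep}(G,A)$ is minimal at every prime of $H^{\rm ev}(G,A)$ [BBIKP, first main theorem].
* **(R4)** If $L$ is the residue field of a prime of $A$, then $\operatorname{Spec}H^*(G,L)\to\operatorname{Spec}(H^*(G,A)\otimes_AL)$ is a homeomorphism [BBIKP, third main theorem].

**Lemma 5.1.** *Let $W$ be a complete discrete valuation ring and $E$ a $W$-algebra that is finite free as a module. Then $\mathbf D^b(\operatorname{mod}E)$ has a strong generator.*

*Proof.* Let $t$ be a uniformiser, $L=W[1/t]$, and $J$ the radical of $E_L$. Write $E_L/J=\prod_i\operatorname{End}_{D_i}(U_i)$ with division algebras $D_i$, and let $\bar E$ be the image of $E$ in this product.

Since $W$ is complete, $D_i$ has a valuation ring $\Delta_i$ that is finite over $W$ and whose one-sided ideals are principal [Rei, §§12–13]. Choose a full $W$-lattice $M_i\subset U_i$ stable under the commuting actions of $E$ and $\Delta_i$. Then $\Omega=\prod_i\operatorname{End}_{\Delta_i}(M_i)$ is a hereditary order containing $\bar E$. Choose $c$ with $I=t^c\Omega\subseteq\bar E$.

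Every object of $\mathbf D^b(\operatorname{mod}E)$ is represented by a bounded complex $C$ of $E$-modules that are finite free over $W$. Filter it by the subcomplexes $C\cap J^jC_L$. Each subquotient $N$ is a complex of $W$-torsion-free $\bar E$-modules.

The subcomplex $IN=t^c\Omega N$ of $N$ is a complex of $\Omega$-modules. As $\Omega$ is hereditary, it is built from $\Omega$ with one cone. The quotient $N/IN$ is a complex over the artinian ring $\bar E/I$. Its radical filtration has subquotients that are complexes of semisimple modules, and these split into sums of shifts of simple modules in the derived category.

The lengths of both filtrations are bounded independently of $C$. So $\Omega\oplus E/\operatorname{rad}E$ is a strong generator. ∎

**Proof of Theorem A.** By (R2), $(T,R)$ is a noetherian pair. By Theorem 3.2(a), $\hat R$ is the even part of $\operatorname{End}^*(\Gamma\mathbf 1)$, so the unit of $\hat T$ has full support. By Lemma 2.1, it suffices to show that $\hat T$ is minimal at each $\mathfrak q\in\operatorname{Spec}\hat R$.

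Choose $A',\mathfrak r,\mathfrak n,W$ by Proposition 4.1, and let $L$ be the fraction field of $W$. Consider the functors
$$T\longrightarrow T'=S^{-1}\operatorname{Rep}(G,A')\xrightarrow{\ F\ }T''=S^{-1}\operatorname{Rep}(G,W).$$
Cohomology commutes with flat base change. So $R'=S^{-1}H^{\rm ev}(G,A')$, and $(T,R)\to(T',R')$ is flat. A lattice over $W$ is a finitely generated $A'G$-module with the same cohomology. By (R2), $(T'',R')$ is therefore a noetherian pair too. We let the same ring $R'$ act on $T'$ and $T''$.

*Step 1: $\hat T''$ is minimal at $\hat{\mathfrak r}$.* The ring $R''=S^{-1}H^{\rm ev}(G,W)$ is finite over $R'$. Its primes over $\mathfrak r$ lie over $0\subset W$, so they are primes of
$$R''\otimes_WL=S^{-1}H^{\rm ev}(G,L).$$
By (R4), applied to $A'$ and $\mathfrak n$, there is exactly one such prime $\mathfrak r''$. By finiteness, $R''_{\mathfrak r}$ is graded local, and its maximal ideal is the radical of $\mathfrak rR''_{\mathfrak r}$. Thus $\Gamma_{\mathfrak r}T''=\Gamma_{\mathfrak r''}T''$, and (R3) shows that $T''$ is minimal at $\mathfrak r$.

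By Lemma 3.4, $\tilde T''$ is minimal at $\hat{\mathfrak r}$. By (R1) and Lemma 5.1, $\operatorname{Rep}(G,W)^c=\mathbf D^b(\operatorname{mod}WG)$ has a strong generator. So does $(T'')^c$, whose objects are retracts of localised compact objects. Hence $\tilde T''=\hat T''$ by Theorem 3.2(b).

*Step 2: $\mathbf 1/\!\!/\mathfrak n\in\operatorname{thick}(\hat F_*\mathbf 1)$ in $\hat T'$.* We identify an Ind-object with the exact functor to spectra that it represents on compact objects. Define an exact functor
$$\Psi\colon\mathbf D(A')\to\operatorname{Rep}(G,A'),\qquad\Psi(M)=\operatorname{RHom}_{A'G}(-,M),$$
where $G$ acts trivially on $M$.

Let $K$ be the Koszul complex on generators of $\mathfrak n$. By (R1), $\Psi(K)=\mathbf 1/\!\!/\mathfrak n$. For compact $x$ we have
$$\operatorname{RHom}_{A'G}(x,W)\cong\operatorname{RHom}_{WG}(W\otimes^{\mathbf L}_{A'}x,W).$$
So $\Psi(W)$ is the image of the unit under the right adjoint of base change to $W$. By the projection formula, $S^{-1}\Psi(W)=F_*\mathbf 1$.

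The homology of $K$ consists of finitely generated $W$-modules. Since $W$ is regular, $K\in\operatorname{thick}(W)$ in $\mathbf D(A')$. Applying $S^{-1}\Psi$ gives
$$\mathbf 1/\!\!/\mathfrak n\in\operatorname{thick}(F_*\mathbf 1)\quad\text{in }T'.$$

Next define an exact functor $h\colon T'\to\hat T'$ by restricting $\operatorname{map}_{T'}(-,Z)$ to $(\Gamma T')^d$. Since $\Gamma$ is right adjoint to the inclusion of torsion objects, $h(c)=\Gamma c$ for compact $c$. For $x\in(\Gamma T')^d$ we also have
$$\operatorname{map}(x,F_*\mathbf 1)\simeq\operatorname{map}(Fx,\mathbf 1)\simeq\operatorname{map}(Fx,\Gamma\mathbf 1).$$
Thus $h(F_*\mathbf 1)=\hat F_*\mathbf 1$. Applying $h$ proves Step 2.

*Step 3: descent.* Let $e=\Gamma_{\hat{\mathfrak r}}\mathbf 1\in\hat T'$. Then $\hat Fe\in\Gamma_{\hat{\mathfrak r}}\hat T''$. Step 2 and the projection formula give $e/\!\!/\mathfrak n\in\operatorname{thick}(\hat F_*\hat Fe)$. Since $\mathfrak n$ maps into $\hat{\mathfrak r}$, we have $e\in\operatorname{Loc}^\otimes(e/\!\!/\mathfrak n)$. So $(*)$ holds for $\hat F$ at $\hat{\mathfrak r}$. By Step 1 and Lemma 2.2, $\hat T'$ is minimal at $\hat{\mathfrak r}$.

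Finally, $\hat T\to\hat T'$ is flat by Lemma 3.3, and $\hat{\mathfrak r}$ lies over $\mathfrak q$. By Proposition 2.3 and Lemma 2.2, $\hat T$ is minimal at $\mathfrak q$. This proves (1) and (2).

Minimality implies that the support of a tensor product is the intersection of the supports. The statement about the Balmer spectrum therefore follows from (1) and [B05, Theorem 5.2]. ∎

## 6. Proof of Theorem B

### Charts

Let $T=\operatorname{Rep}(G,k)$ and $R=H^{\rm ev}(G,k)$. We may assume $Y\neq\varnothing$. Choose an even $d>0$ such that $\bigoplus_mR_{md}$ is generated by elements $f_0,\dots,f_n$ of degree $d$. Let $P=k[u_0,\dots,u_n]$ with $|u_i|=d$, and map $P\to R$ by $u_i\mapsto f_i$. This embeds $X$ in $\mathbb P^n$. Let $\mathfrak b\subseteq P$ define $Y$, and put $\mathfrak a=\mathfrak bR$.

For nonempty $I\subseteq\{0,\dots,n\}$, let $U_I$ be the locus where $f_I=\prod_{i\in I}f_i$ is nonzero, and use the same notation for the corresponding chart of $\mathbb P^n$. Put
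$$\mathcal D=\Gamma_Y\operatorname{StMod}kG,\qquad\mathcal D_I=\Gamma_{V(\mathfrak a)}T[1/f_I],\qquad B_I=\mathcal O_{\mathfrak X}(U_I).$$
Write $x_I=x[1/f_I]$ for $x\in\mathcal D$.

The category $\operatorname{StMod}kG$ is the localisation of $T$ away from $V(f_0,\dots,f_n)$. So every $x\in\mathcal D$ is the finite limit of the $x_I$, and Zariski descent gives a symmetric monoidal equivalence $\mathcal D\simeq\lim_I\mathcal D_I$. In particular, $x$ is dualisable if and only if every $x_i$ is dualisable in $\mathcal D_i$ [HA, 4.6.1.11].

By Lemma 3.1, $B_I$ is the degree zero part of the completion of $R[1/f_I]$. That completion has a unit of positive degree, so its homogeneous spectrum is $\operatorname{Spec}B_I$. Theorem A therefore classifies the thick ideals of $\mathcal D_I^d$ by $\operatorname{Spec}B_I$.

The lattice $\mathcal Z(\mathfrak X)$ embeds in the product of the lattices of closed subsets of the $\operatorname{Spec}B_i$. So it is distributive and satisfies the descending chain condition. It follows that $\operatorname{Irr}(\mathfrak X)$ is a noetherian sober space whose lattice of closed subsets is $\mathcal Z(\mathfrak X)$.

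For $x\in\mathcal D^d$, Lemma 3.3 applied to $T[1/f_i]\to T[1/f_if_j]$ gives
$$\operatorname{End}(x_{ij})\cong B_{ij}\otimes_{B_i}\operatorname{End}(x_i).$$
Since $B_i\to B_{ij}$ is flat, the kernels of the maps $B_i\to\operatorname{End}(x_i)$ glue to a coherent ideal $\mathcal I_x$. Put $\sigma(x)=V(\mathcal I_x)\in\mathcal Z(\mathfrak X)$. Its component in $\operatorname{Spec}B_i$ is $\operatorname{supp}x_i$. Hence $\sigma$ is a support datum in the sense of [B05].

### Support detects generation

**Lemma 6.1.** *If $\sigma(y)\le\sigma(x)$, then $y$ lies in the thick ideal of $\mathcal D^d$ generated by $x$.*

*Proof.* We use Balmer's nilpotence argument. Let $\xi\colon w\to\mathbf 1$ be the fibre of the coevaluation $\mathbf 1\to x\otimes x^\vee$ in $\mathcal D$. The objects $Z\in\mathcal D$ with $\xi^{\otimes m}\otimes Z=0$ for some $m$ form a thick ideal $\mathcal N$ of $\mathcal D$ [B10, Proposition 2.12].

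The ideal $\mathcal N$ contains $x$, hence every $x_i$. By Theorem A it contains every $y_i$. It therefore contains every $y_I$, and so their finite limit $y$. Thus $y$ is a retract of $\operatorname{cone}(\xi^{\otimes m})\otimes y$ for some $m$. The cone is an iterated extension of the objects $w^{\otimes j}\otimes x\otimes x^\vee$, which proves the lemma. ∎

### Every closed formal subscheme is a support

**Lemma 6.2.** *For every coherent ideal $\mathcal I\subseteq\mathcal O_{\mathfrak X}$ there is $x\in\mathcal D^d$ with $\sigma(x)=V(\mathcal I)$.*

*Proof.* We construct an object over $P$ and transport it to $T$.

*The functor.* Regard $P$ as a dg algebra with zero differential. Let $E$ be the $\mathbb E_\infty$-$k$-algebra of endomorphisms of $\mathbf 1\in T$. Each $k[u_i]$ is a free associative algebra, so $f_i$ gives an $\mathbb E_1$-map $k[u_i]\to E$. Tensoring these maps and multiplying gives an $\mathbb E_1$-map
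$$P\to E^{\otimes(n+1)}\to E.$$
We obtain a colimit-preserving functor $\Theta=-\otimes_P\mathbf 1\colon\mathbf D(P)\to T$. It sends $P$ to $\mathbf 1$ and induces $P\to R$ on endomorphisms. We do not need it to be monoidal.

For homogeneous $g\in P$, the functor $\Theta$ sends $P/\!\!/g$ to $\mathbf 1/\!\!/g$ and $P[1/g]$ to $\mathbf 1[1/g]$. These two modules generate the $g$-torsion and the $g$-inverted objects of $\mathbf D(P)$, respectively. So $\Theta$ preserves the localisation triangle for $g$. Hence it commutes with inverting $g$, and $\Theta\Gamma_{V(\mathfrak b)}\cong\Gamma_{V(\mathfrak a)}\Theta$.

*The object.* Let $\mathfrak P$ be the formal completion of $\mathbb P^n$ along $Y$. View $\mathcal F=\mathcal O_{\mathfrak X}/\mathcal I$ as a coherent sheaf on $\mathfrak P$, and form the graded $P$-modules
$$N_I=\bigoplus_{m\in\mathbb Z}\mathcal F(m)(U_I),$$
with the $m$-th summand in degree $md$. Let $N\in\mathbf D(P)$ be the totalisation of the finite Čech complex $\bigoplus_iN_i\to\bigoplus_{i<j}N_{ij}\to\cdots$. Set
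$$x=\Theta\Gamma_{V(\mathfrak b)}N.$$
This object lies in $\mathcal D$, because it is a finite extension of objects of the $\mathcal D_I$.

The map $N_I[1/u_i]\to N_{I\cup\{i\}}$ is the $\mathfrak b$-adic completion of a finitely generated module over a noetherian ring. So $\Gamma_{V(\mathfrak b)}$ inverts it. The complex formed by the $N_{I\cup\{i\}}$ is the Čech complex of a cover of $U_i$ that has $U_i$ as a member. It is therefore quasi-isomorphic to $N_i$. We conclude that
$$x_i\cong\Theta\Gamma_{V(\mathfrak b)}N_i.$$

*Dualisability.* Fix $i$. The ring $Q=\mathcal O_{\mathfrak P}(U_i)$ is regular, being an adic completion of a polynomial ring. It maps onto $B_i$, and we write this map as $q\mapsto\bar q$. Let $\mathfrak c\subseteq Q$ be the preimage of $\mathcal I(U_i)$. Define an exact functor
$$\theta\colon\mathbf D^{\rm perf}(Q)\to\mathcal D_i,\qquad\theta(C)=\Theta\Gamma_{V(\mathfrak b)}\big(C[u_i^{\pm1}]\big).$$
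Since $Q[u_i^{\pm1}]$ is the completion of $P[1/u_i]$, the object $\theta(Q)$ is the unit of $\mathcal D_i$. So $\theta$ takes values in $\mathcal D_i^d$. By regularity $Q/\mathfrak c$ is perfect, and $x_i\cong\theta(Q/\mathfrak c)$. Hence $x$ is dualisable.

*Support.* On endomorphisms of $Q$, the functor $\theta$ induces $q\mapsto\bar q$. This holds on $P[1/u_i]_0$ by construction, and on $Q$ by continuity.

For $q\in Q$, the difference
$$\theta(q\cdot\mathrm{id}_C)-\bar q\cdot\mathrm{id}_{\theta C}$$
is natural in $C$ and vanishes on shifts of $Q$. Nilpotence of a natural endomorphism of an exact functor passes to extensions and retracts. So this difference is nilpotent for every perfect $C$. It also commutes with $\bar q$. Therefore, after localising at any prime of $B_i$, the map $\theta(q\cdot\mathrm{id}_C)$ is invertible exactly when $\bar q\cdot\mathrm{id}_{\theta C}$ is. This gives
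$$\operatorname{supp}\theta(C/\!\!/q)=\operatorname{supp}\theta(C)\cap V(\bar q).$$
By induction, $\operatorname{supp}\theta(Q/\!\!/\mathfrak c)=V(\mathcal I(U_i))$.

The perfect complexes $Q/\!\!/\mathfrak c$ and $Q/\mathfrak c$ have the same support. By the Hopkins–Neeman theorem [Nee], they generate the same thick subcategory. Hence $\operatorname{supp}x_i=V(\mathcal I(U_i))$ for every $i$, that is, $\sigma(x)=V(\mathcal I)$. ∎

**Proof of Theorem B.** Send a thick ideal $\mathcal J$ to $\sigma(\mathcal J)=\bigcup_{x\in\mathcal J}\sigma(x)\subseteq\operatorname{Irr}(\mathfrak X)$. By Lemma 6.2, every specialisation closed subset arises in this way.

Suppose $\sigma(y)\subseteq\sigma(\mathcal J)$. Since $\sigma(y)$ has finitely many irreducible components, $\sigma(y)\le\sigma(x)$ for a finite direct sum $x$ of objects of $\mathcal J$. By Lemma 6.1, $y\in\mathcal J$. So the assignment is also injective. The description of the Balmer spectrum follows from [B05, Theorem 5.2]. ∎
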